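\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{algorithm2e}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\sd}{\mathbin{\triangle}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{A short proof that sparse graphs can be recovered}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Gajarsk\'y and Kr\'al':
a $d$-degenerate graph can be efficiently recovered, up to a bounded number of vertices,
after it has been complemented inside and between some of the $K$ parts of an unknown vertex partition.
The proof rests on one edge count, which is applied twice.
It also lowers the number of exceptional vertices from $4000dK^6$ to $90dK^2$,
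with an algorithm that runs in cubic time regardless of $d$ and $K$.
\end{abstract}

\section{Introduction}

The problem studied here comes from the theory of algorithmic metatheorems.
First order model checking is fixed parameter tractable on many classes of sparse graphs,
by the results of Seese~\cite{seese} for bounded maximum degree,
of Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{dkt} for bounded expansion, and
of Grohe, Kreutzer and Siebertz~\cite{gks} for nowhere-dense classes.
One way to reach dense graphs is to treat the input as a modified sparse graph and to undo the modification.
Gajarsk\'y et al.~\cite{gholr} did this for first order interpretations of graphs with bounded maximum degree, and
Gajarsk\'y and Kr\'al'~\cite{gk} did it for complementations of degenerate graphs.
The latter result is the subject of this paper.

We state it in the terminology of~\cite{gk}.
A {\em pattern} is a graph $R$ in which loops are allowed; its vertices are called {\em nodes}.
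(Certain pairs of twin nodes are forbidden in~\cite{gk}, but we will not need this restriction.)
Let $G$ be a graph and $(V_u)_{u\in V(R)}$ a partition of its vertex set, possibly with empty parts.
The graph $G^R$ arises from $G$ by reversing the adjacency of distinct vertices $v\in V_u$ and $v'\in V_{u'}$
whenever $uu'$ is an edge or a loop of $R$.
Two graphs $G$ and $H$ with the same vertex set {\em agree on all but at most $m$ vertices}
if $G\setminus U=H\setminus U$ for a set $U$ of at most $m$ vertices.

\begin{theorem}
\label{thm-main}
There is a deterministic algorithm with the following property.
Its input consists of positive integers $d$ and $K$ and an $n$-vertex graph $G^R$,
where $G$ is $d$-degenerate and $R$ has $K$ nodes;
it is not given $G$, $R$ or the partition.
In time $O(n^3)$, it outputs a $40d$-degenerate graph $H$ such that
$G$ and $H$ agree on all but at most $m=90dK^2$ vertices.
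\end{theorem}

The main theorem of~\cite{gk} asserts this with a fixed parameter running time,
with some $m$ depending on $d$ and $K$, and with $H$ being $(d+m)$-degenerate;
the proof there gives $m=4000dK^6$.
Theorem~\ref{thm-main} thus contains it in full (for $d=0$, run the algorithm with $d=1$).

We now compare the two proofs.
Our algorithm keeps the scheme of Gajarsk\'y and Kr\'al':
delete vertices one at a time, and
maintain a short list of neighborhoods that approximate the ``perfect'' neighborhoods prescribed by $R$.
The notions of perfect and similar sets, and the observation that vertices of small degree in $G$ are nearly perfect, are also theirs.
They extend the list using a vertex of maximum degree in an auxiliary similarity graph.
To justify this choice, they show by a case analysis that vertices with similar neighborhoods lie almost all in one part,
discard the small parts, reduce the pattern, and compare the remaining parts with the largest one.
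A separate argument then counts the vertices that the algorithm handles wrongly.

Our point is that similar vertices need not lie almost all in one part.
It is enough that $2d$ of them do, and this is the pigeonhole principle.
Indeed, a set close to the neighborhoods of $2d$ vertices of one part is close to the perfect set of that part (Lemma~\ref{lm-count}).
So any vertex similar to $2dK$ vertices may be used, whatever the pattern and the sizes of the parts.
The same lemma also bounds the error of the output,
because it applies to the first $2d$ vertices of a part that are matched with the same set from the list.

Related ideas appear elsewhere.
Vertices with nearly equal neighborhoods are central to~\cite{gholr}, and
elimination orders based on them were studied by Bonnet, Duron, Sylvester and Zamaraev~\cite{bdsz}.
Lemma~\ref{lm-count} is a variant of the standard fact that few vertices of a sparse graph can be almost complete to a large set.
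Edge counts of this kind occur in~\cite{gk}, and
Drabik et al.~\cite{ddmpt} use the fact to replace complementations by vertex deletions when the partition is known.
Recently, Dreier, Gajarsk\'y and Pilipczuk~\cite{dgp} showed how to reverse first order transductions of classes with bounded expansion.
Their theorem does not cover all degenerate graphs, and the sparse graph it produces need not be close to the original one.
The proof of Theorem~\ref{thm-main} uses none of these results.

Suppose that $G$ is complemented on vertex sets $A_1,\ldots,A_k$ in turn.
The result is $G^R$, where the nodes of $R$ are the subsets of $\{1,\ldots,k\}$,
a vertex $v$ lies in the part indexed by $\{i: v\in A_i\}$, and
$uu'$ is an edge or a loop when $|u\cap u'|$ is odd.
This gives the other formulation of the result in~\cite{gk}.

\begin{corollary}
\label{cor-main}
Given $d\ge 1$, $k$ and an $n$-vertex graph obtained from a $d$-degenerate graph $G$ by complementing on at most $k$ vertex sets,
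one can find in time $O(n^3)$ a graph that agrees with $G$ on all but at most $90d\cdot 4^k$ vertices.
\end{corollary}

For completeness, we derive in Section~\ref{sec-FO} the application given in~\cite{gk},
which has since been generalized considerably~\cite{dms,dgp}.

\begin{theorem}
\label{thm-model}
Fix an integer $k$ and a class $\GG$ with bounded expansion.
First order model checking is fixed parameter tractable on the graphs
obtained from members of $\GG$ by complementing on at most $k$ vertex sets.
\end{theorem}

\section{Preliminaries}

All graphs other than patterns are simple.
A graph is {\em $d$-degenerate} if it has a vertex ordering in which every vertex has at most $d$ later neighbors.
In such a graph, every vertex set $Z$ spans at most $d|Z|$ edges.

We write $A\sd B$ for the symmetric difference of sets $A$ and $B$, and
say that $A$ and $B$ are {\em $r$-similar on $W$} if $|(A\sd B)\cap W|\le r$.
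Two properties will be used without further mention.
Sets that are $r$-similar on $W$ are $r$-similar on every subset of $W$.
If $A$ is $r$-similar to $B$ and $B$ is $s$-similar to $C$ on $W$, then $A$ is $(r+s)$-similar to $C$ on $W$.

\section{Recovering degenerate graphs}

In this section we prove Theorem~\ref{thm-main}.
Fix $d$, $K$, $G$, $R$ and the partition $(V_u)_{u\in V(R)}$ as in the theorem, and let $V=V(G)$.
The symbol $N(v)$ always stands for the neighborhood of $v$ in the input graph $G^R$.
The {\em perfect set} $P_u$ of a node $u$ is the union of the parts $V_{u'}$ such that $uu'$ is an edge or a loop of $R$.
By the definition of $G^R$, all $v\in V_u$ and $w\in V\setminus\{v\}$ satisfy
\begin{equation}
\label{eq-edge}
vw\in E(G)\quad\Longleftrightarrow\quad w\in N(v)\sd P_u.
\end{equation}

\subsection{Structural results}

We begin with the edge count on which the proof rests.

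\begin{lemma}
\label{lm-count}
Let $S,W\subseteq V$, and let $X$ be a set of $2d$ vertices of a part $V_u$.
If $N(x)$ is $r$-similar to $S$ on $W$ for every $x\in X$,
then $P_u$ is $(2r+4d)$-similar to $S$ on $W$.
\end{lemma}

\begin{proof}
Let $T=(S\sd P_u)\cap(W\setminus X)$ and $x\in X$.
As $N(x)$ and $S$ differ in at most $r$ vertices of $T$,
at least $|T|-r$ vertices of $T$ lie in $N(x)\sd P_u$.
By~\eqref{eq-edge}, they are neighbors of $x$ in $G$.
Counting the edges of $G$ between the disjoint sets $X$ and $T$ gives
\[2d\,(|T|-r)\le d\,(|T|+2d).\]
Hence $|T|\le 2r+2d$, and $|(S\sd P_u)\cap W|\le |T|+|X|\le 2r+4d$.
\end{proof}

Call a vertex $v\in W$ {\em typical in $W$}
if there are at least $2dK$ vertices $x\in W$, possibly including $v$, such that $N(x)$ is $8d$-similar to $N(v)$ on $W$.
This condition can be tested in the input graph.

\begin{lemma}
\label{lm-typical}
Let $W\subseteq V$.
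\begin{itemize}
\item[(a)] If $|W|\ge 4dK^2$, then some vertex is typical in $W$.
\item[(b)] If $v$ is typical in $W$, then $N(v)$ is $20d$-similar on $W$ to a perfect set.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The average degree of $G[W]$ is at most $2d$,
so at least $|W|/2\ge 2dK^2$ of its vertices have degree less than $4d$.
Some $2dK$ of them lie in one part $V_u$.
By~\eqref{eq-edge}, their neighborhoods in $G^R$ are $4d$-similar to $P_u$ on $W$
(each vertex contributes at most one further difference, namely itself).
These neighborhoods are therefore pairwise $8d$-similar on $W$, and each of the $2dK$ vertices is typical.

(b) Among the $2dK$ vertices witnessing that $v$ is typical, some $2d$ lie in one part.
Apply Lemma~\ref{lm-count} to them with $S=N(v)$ and $r=8d$.
\end{proof}

\subsection{Algorithm}

By~\eqref{eq-edge}, the edges of $G$ at a vertex $v\in V_u$ can be read off from $N(v)\sd P_u$.
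Algorithm~\ref{alg} does so with a stored neighborhood $S_v$ in place of the unknown set $P_u$.

\begin{algorithm}[ht]
$W:=V$; \ $\SSS:=\emptyset$; \ $H:=$ the edgeless graph on $V$\;
\While{some vertex is typical in $W$}{
  let $v$ be any such vertex\;
  \If{no set in $\SSS$ is $40d$-similar to $N(v)$ on $W$}{add $N(v)$ to $\SSS$\;}
  choose $S_v\in\SSS$ that is $40d$-similar to $N(v)$ on $W$\;
  remove $v$ from $W$\;
  join $v$ in $H$ to all vertices of $(N(v)\sd S_v)\cap W$\;
}
output $H$\;
\caption{Recovering $G$ from $G^R$, $d$ and $K$.}
\label{alg}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We first show that $|\SSS|\le K$.
When a set is added to $\SSS$, Lemma~\ref{lm-typical}(b) provides a node $u$ such that the set is $20d$-similar to $P_u$ on the current $W$.
Since $W$ only shrinks, two sets with the same node would be $40d$-similar on $W$ at the time the second one is considered,
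and the second would not be added.
So the sets in $\SSS$ have distinct nodes.

We next define the exceptional set $U$.
Start with the vertices that remain in $W$ at the end;
by Lemma~\ref{lm-typical}(a), there are fewer than $4dK^2$ of them.
Then, for each node $u$ and each $S\in\SSS$, consider the removed vertices $x\in V_u$ with $S_x=S$.
If there are fewer than $2d$ of them, put them all in $U$.
Otherwise, let $X$ consist of the first $2d$ of them to be removed, and
let $W_{u,S}$ be the value of $W$ just after the last vertex of $X$ is removed.
For every $x\in X$, the set $N(x)$ is $40d$-similar to $S$ on $W_{u,S}$.
Lemma~\ref{lm-count} therefore gives
\[|(S\sd P_u)\cap W_{u,S}|\le 84d.\]
Put these at most $84d$ vertices in $U$, together with $X$.
There are at most $K^2$ pairs $(u,S)$, so $|U|\le 4dK^2+86dK^2=90dK^2$.

Let $v$ and $w$ be distinct vertices outside $U$.
Both are removed by the algorithm; say that $v$ is removed first.
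Let $v\in V_u$ and $S=S_v$.
As $v\notin U$, the set $W_{u,S}$ is defined and $v$ is removed after all vertices of the corresponding set $X$.
Hence $w\in W_{u,S}$, and $w\notin U$ implies that $w\notin S\sd P_u$.
Consequently,
\[vw\in E(H)\iff w\in N(v)\sd S\iff w\in N(v)\sd P_u\iff vw\in E(G),\]
which proves that $H\setminus U=G\setminus U$.

Finally, $H$ is $40d$-degenerate,
since each vertex is joined to at most $40d$ vertices of $W$ when it is removed and the final set $W$ spans no edge of $H$.
To implement the algorithm, keep a table of the numbers $|(N(x)\sd N(y))\cap W|$ for all $x,y\in V$.
The table is built in time $O(n^3)$ and updated in time $O(n^2)$ after each removal.
All sets in $\SSS$ are neighborhoods, so the table answers all the tests of one iteration in time $O(n^2)$.
There are at most $n$ iterations.
\end{proof}

\section{FO model checking}
\label{sec-FO}

We now deduce Theorem~\ref{thm-model}, following the reduction in~\cite{gk}.
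An {\em $r$-shallow minor} of a graph is obtained from a subgraph by contracting disjoint connected subgraphs of radius at most $r$.
A class has {\em bounded expansion} if, for every $r$, the $r$-shallow minors of its members have bounded average degree.
We use the theorem of Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{dkt} that, on such a class,
first order model checking is fixed parameter tractable with the sentence as the parameter,
even if the vertices carry colors from a fixed finite set.

\begin{proof}[Proof of Theorem~\ref{thm-model}]
The case $r=0$ of the definition shows that all graphs in $\GG$ are $d$-degenerate for some $d\ge 1$.
Set $K=2^k$ and $m=90dK^2$.
The input has the form $G^R$ with $G\in\GG$ and $R$ a $K$-node pattern.
Compute $H$ by Theorem~\ref{thm-main}, and let $U$ be the (unknown) exceptional set.
The graph $H$ lies in the class $\HH$ of graphs that become a subgraph of a member of $\GG$ after deleting at most $m$ vertices.
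This class has bounded expansion:
at most $m$ vertices of a shallow minor involve a deleted vertex, and they raise its average degree by at most $2m$.

Let $F$ be the graph on $V(G)$ with the edge set $E(G^R)\sd E(H)$.
Outside $U$, its edges are exactly the pairs reversed by $R$.
Hence, two vertices outside $U$ that lie in the same part and have the same $F$-neighbors in $U$ are twins in $F$,
that is, no third vertex is adjacent to exactly one of them.
Being twins is an equivalence relation, so $F$ has at most $K2^m+m$ twin-classes, and they can be computed in polynomial time.
Color the vertices of $H$ by these classes.
The adjacency of distinct vertices $x$ and $y$ in $F$ depends only on their colors,
so it is expressed by a quantifier-free formula $\theta(x,y)$ of bounded size.
In the given sentence, replace each atom $E(x,y)$ with $x\ne y\wedge\neg(E(x,y)\leftrightarrow\theta(x,y))$.
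The new sentence holds in the colored graph $H$ exactly when the given one holds in $G^R$, and
it can be tested by the algorithm of~\cite{dkt} for the class $\HH$.
\end{proof}

\section{Conclusion}

The linear dependence on $d$ in Theorem~\ref{thm-main} cannot be improved.
Let $Q$ be the disjoint union of $K$ complete graphs with $d+1$ vertices each.
It arises from the edgeless graph by complementing inside each of $K$ parts.
It is also $d$-degenerate, and it arises from itself by placing all vertices in the part of a loopless node.
On input $Q$, the output must therefore agree with each of these two graphs on all but at most $m$ vertices.
The two exceptional sets together meet every edge of $Q$, so $m\ge dK/2$ for any algorithm.
The bound $90dK^2$ is thus within a factor $O(K)$ of the best possible;
we have chosen the argument for its brevity and have not optimized it further.

\end{document}
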